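\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of unique continuation]{A short proof of unique continuation for locally uniform measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engelstein and Guill\'en-Mola proved that if the support of a locally $k$-uniform measure in $\R^{n+1}$ has zero mean curvature at one point, then its connected component through that point is a $k$-plane. This note gives a short, self-contained proof in every dimension and codimension. The moment estimate of David, Kenig and Toro, and the expansions built on it, are replaced by taking one Laplacian under an integral sign. We also shorten the deduction of weak unique continuation for locally uniformly distributed measures to one use of Fubini's theorem.
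\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This note is about measures which give small balls centered on their support the same mass as a plane does. Let $0\le k\le n+1$ be an integer and let $w_k$ be the volume of the unit ball of $\R^k$. A Radon measure $\mu$ in $\R^{n+1}$, with support $\Sigma=\supp\mu$, is called \textbf{locally $k$-uniform} when
\begin{equation}\label{e:uniform}
\mu(B(x,r))=w_kr^k\quad\text{for all }x\in\Sigma\text{ and }0<r\le1.
\end{equation}
All our balls are open.\footnote{If \eqref{e:uniform} or \eqref{e:distributed} holds for closed balls, then it holds for open balls, by taking increasing unions.}

Measures satisfying \eqref{e:uniform} for every $r>0$ arise as blow-ups in the density theorems of Marstrand \cite{Mar64} and Preiss \cite{Pre87}. Kowalski and Preiss \cite{KP87} classified them in codimension $1$. They also conjectured that a connected smooth hypersurface whose area measure satisfies \eqref{e:uniform} for small radii lies in a quadric \cite[Conjecture 5.14]{KP87}. The regularity of locally uniform measures was studied by David, Kenig and Toro \cite{DKT01} and by Preiss, Tolsa and Toro \cite{PTT09}. Motivated by the conjecture, Engelstein and Guill\'en-Mola obtained the following result \cite[Theorem 1.1]{EGM25}. Our purpose is to give a simpler proof of it.

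\begin{theorem}[Strong Unique Continuation]\label{t:strong}
Suppose that $\mu$ is locally $k$-uniform in $\R^{n+1}$ and that its support $\Sigma$ has zero mean curvature vector at a point $z_0\in\Sigma$. Then the affine tangent $k$-plane $P$ at $z_0$ is a connected component of $\Sigma$. More precisely,
\begin{equation}\label{e:conclusion}
\{x\in\Sigma:\dist(x,P)<1\}=P.
\end{equation}
\end{theorem}

As in \cite{EGM25}, the hypothesis includes that $\Sigma$ is a $k$-dimensional $C^2$ submanifold in some neighborhood of $z_0$. No regularity is assumed elsewhere. The argument of \cite{EGM25} works at distance $1/2$ in place of $1$. Two parallel planes at distance $1$ show that \eqref{e:conclusion} is sharp.

The only earlier proof that we know is the original one. It starts from a vector $b_{z,r}$ and a quadratic form $Q_{z,r}$, built in \cite{KP87} from moments of $\mu$, and it quotes the estimate
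\begin{equation}\label{e:DKT}
\bigl|2\langle b_{z,r},x-z\rangle+Q_{z,r}(x-z)-|x-z|^2\bigr|\le C\frac{|x-z|^3}{r}
\end{equation}
for $z\in\Sigma$, $0<r<1/2$ and $x\in\Sigma\cap B(z,r/2)$, see \cite[(10.3)]{DKT01} and \cite[Proposition 2.3]{PTT09}. It then shows that $b_{z,r}$ is normal to $\Sigma$, expands each term of \eqref{e:DKT} along a graph, passes to the limit in each tangent direction, sums, and inserts the value of the second moment of $\mu$. The outcome is an identity \cite[Lemma 3.1]{EGM25} in which the mean curvature at $z_0$ controls the integral of the squared distance to $P$.

We owe to that identity the idea of showing that such an integral vanishes. Our contribution is a direct route to it, which needs neither \eqref{e:DKT} nor the steps just listed. The convolution of $\mu$ with a radial $C^2$ bump is constant on $\Sigma$, so its Laplacian along $\Sigma$ is zero. The Laplacian of the same bump in $\R^k$ has integral zero. Subtracting these two equations at $z_0$ gives
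\[
\int_{B(z_0,1)}\bigl(1-|y-z_0|^2\bigr)\dist(y,P)^2\,d\mu(y)=0.
\]
The details are in Section~\ref{s:strong}. They use only calculus, Fubini's theorem and dominated convergence.

Exploiting the constancy of radial integrals on $\Sigma$ is a classical idea, see \cite{Mar64,KP87}. Gaussian kernels are used in this way in \cite{Pre87,KiP02}, and in Pigati's recent proof of Preiss's theorem \cite{Pig26}, but they require information at all radii. Estimate \eqref{e:DKT} corresponds to the kernel $(r^2-|x-y|^2)_+^2$, whose second derivatives jump. We use the third power, so that the chain rule applies and there is no remainder to estimate.

The second result of \cite{EGM25} concerns a larger class. A Radon measure $\mu$ with support $\Sigma$ is called \textbf{locally uniformly distributed} when there is a function $g:(0,1]\to(0,\infty)$ with
\begin{equation}\label{e:distributed}
\mu(B(x,r))=g(r)\quad\text{for all }x\in\Sigma\text{ and }0<r\le1.
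\end{equation}
If this holds for all radii, then $\Sigma$ is an analytic variety, by a theorem of Kirchheim and Preiss \cite{KiP02}. Under the local condition, flat pieces still propagate \cite[Theorem 1.2]{EGM25}.

\begin{theorem}[Weak Unique Continuation]\label{t:weak}
Suppose that $\mu$ is locally uniformly distributed in $\R^{n+1}$ and that $\Sigma\cap B(z_0,r_0)=P\cap B(z_0,r_0)$ for some $z_0\in\Sigma$, some $r_0>0$ and some $k$-plane $P$. Then $P$ is a connected component of $\Sigma$, and no other component meets $B(z_0,r_0)$.
\end{theorem}

In \cite{EGM25} this is reduced to Theorem~\ref{t:strong} by differentiation of measures. Section~\ref{s:weak} makes the reduction by a symmetry argument instead. If $k=0$, then $z_0$ is isolated in $\Sigma$ and both theorems are immediate, so from now on $k\ge1$.

\section{Proof of \texorpdfstring{Theorem~\ref{t:weak}}{Theorem 1.2}: Weak unique continuation}\label{s:weak}

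We take Theorem~\ref{t:strong} for granted in this section, and show that $g(r)$ is a multiple of $r^k$ for small $r$. The double counting is a variant of the one in Christensen's uniqueness theorem for uniformly distributed measures, see \cite{Chr70} and \cite[Theorem 3.4]{Mat95}.

\begin{proof}[Proof of Theorem~\ref{t:weak}]
Let $a=\min\{1,r_0/2\}$ and $r,s\in(0,a]$. Since $P\cap B(z_0,s)\subset\Sigma$, Fubini's theorem gives
\begin{align*}
w_ks^kg(r)&=\int_{P\cap B(z_0,s)}\mu(B(x,r))\,d\HH^k(x)\\
&=\int\HH^k\bigl(P\cap B(z_0,s)\cap B(y,r)\bigr)\,d\mu(y).
\end{align*}
Only points $y\in\Sigma\cap B(z_0,r_0)\subset P$ contribute to the last integral. For such $y$, the isometry $x\mapsto z_0+y-x$ preserves $P$ and exchanges $z_0$ and $y$, so the integrand is symmetric in $r$ and $s$. Hence $s^kg(r)=r^kg(s)$, that is, $g(r)=cw_kr^k$ on $(0,a]$ for a constant $c>0$.

The measure $E\mapsto\mu(aE)/(ca^k)$ is therefore locally $k$-uniform, and its support $a^{-1}\Sigma$ agrees with $a^{-1}P$ near $a^{-1}z_0$. By Theorem~\ref{t:strong}, $P$ is a component of $\Sigma$. It contains $\Sigma\cap B(z_0,r_0)$, so no other component meets that ball.
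\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{t:strong}}{Theorem 1.1}: Strong unique continuation}\label{s:strong}

We first write the hypothesis in coordinates. After a rigid motion, $z_0=0$ and $P=\R^k\times\{0\}$. Near the origin, $\Sigma$ consists of the points $(u,\varphi(u))$, where $u$ ranges over a neighborhood of $0$ in $\R^k$ and $\varphi$ is a $C^2$ map into $\R^{n+1-k}$. Since this graph is tangent to $P$ at the origin, its mean curvature vector there is $\frac1k(0,\Delta\varphi(0))$. Thus the hypothesis reads
\begin{equation}\label{e:graph}
\varphi(0)=0,\qquad\nabla\varphi(0)=0,\qquad\Delta\varphi(0)=0.
\end{equation}
It enters only through the next lemma, which is proved in Section~\ref{s:key}.

\begin{lemma}[Key inclusion]\label{l:key}
In the setting of Theorem~\ref{t:strong}, $\Sigma\cap B(z_0,1)\subset P$.
\end{lemma}

Given the lemma, it remains to see that $\Sigma$ leaves no holes in $P$, and then to move the center as in \cite{EGM25}. The absence of holes is well known for globally uniform measures (see, e.g., the proof of \cite[Lemma 2.3]{Pig26}). We include a direct argument for the local case.

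\begin{proof}[Proof of Theorem~\ref{t:strong}]
Let $B=B(z_0,1)$ and $0<r\le1/2$. By Fubini's theorem and Lemma~\ref{l:key},
\[
\int_P\frac{\mu(B\cap B(x,r))}{w_kr^k}\,d\HH^k(x)
=\int_B\frac{\HH^k(P\cap B(y,r))}{w_kr^k}\,d\mu(y)=\mu(B)=w_k.
\]
The integrand on the left vanishes outside $B(z_0,2)$. It is at most $2^k$, because a ball of radius $r$ that meets $\Sigma$ lies in a ball of radius $2r$ centered on $\Sigma$. For fixed $x\notin\partial B$ and small $r$, it equals $1$ if $x\in\Sigma\cap B$, and $0$ otherwise. Dominated convergence as $r\to0$ gives $\HH^k(\Sigma\cap B)=w_k=\HH^k(P\cap B)$. So the relatively open subset $(P\cap B)\setminus\Sigma$ of $P$ has measure zero, and is empty. Therefore
\begin{equation}\label{e:disc}
\Sigma\cap B(z,1)=P\cap B(z,1)
\end{equation}
holds for $z=z_0$.

If \eqref{e:disc} holds at $z\in P$, then every point of $P\cap B(z,1)$ satisfies the hypothesis of the theorem with the same tangent plane, so \eqref{e:disc} holds at that point too. Moving along segments in steps of length at most $1/2$, we obtain \eqref{e:disc} for all $z\in P$, which gives \eqref{e:conclusion}. In particular the connected set $P$ is open and closed in $\Sigma$, so it is a component.
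\end{proof}

\subsection{Proof of the key inclusion\texorpdfstring{: Lemma~\ref{l:key}}{}}\label{s:key}

If $x\in\Sigma$ and $h:[0,\infty)\to\R$ is continuous and vanishes on $[1,\infty)$, then
\begin{equation}\label{e:radial}
\int h(|x-y|^2)\,d\mu(y)=\int_{\R^k}h(|v|^2)\,dv.
\end{equation}
Indeed, \eqref{e:uniform} says that the distribution of $|x-y|$ under $\mu$ agrees on $[0,1)$ with that of $|v|$ under Lebesgue measure on $\R^k$.

\begin{proof}[Proof of Lemma~\ref{l:key}]
Let $f(t)=\max\{1-t,0\}^3$. Then $f\in C^2(\R)$, $f=0$ on $[1,\infty)$ and $f''>0$ on $[0,1)$. For $y=(y',y'')\in\R^k\times\R^{n+1-k}$, let
\[
\rho_y(u)=|u-y'|^2+|\varphi(u)-y''|^2
\]
be the squared distance from $y$ to the point $(u,\varphi(u))\in\Sigma$. By \eqref{e:graph},
\[
\rho_y(0)=|y|^2,\qquad\nabla\rho_y(0)=-2y',\qquad
\Delta\rho_y(0)=2k-2\langle y'',\Delta\varphi(0)\rangle=2k.
\]

By \eqref{e:radial}, the function $u\mapsto\int f(\rho_y(u))\,d\mu(y)$ is constant near $0$. We may differentiate it twice under the integral sign: the integrand and its first two derivatives in $u$ are continuous in $(u,y)$, and for small $u$ they vanish when $|y|\ge2$. Taking the Laplacian at $u=0$ gives
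\begin{equation}\label{e:curved}
\int\Bigl(4|y'|^2f''(|y|^2)+2kf'(|y|^2)\Bigr)\,d\mu(y)=0.
\end{equation}
On the other hand, \eqref{e:radial} with $x=0$ and $h(t)=4tf''(t)+2kf'(t)$ gives
\begin{equation}\label{e:flat}
\int\Bigl(4|y|^2f''(|y|^2)+2kf'(|y|^2)\Bigr)\,d\mu(y)
=\int_{\R^k}\Delta\bigl[f(|v|^2)\bigr]\,dv=0,
\end{equation}
since $v\mapsto f(|v|^2)$ is $C^2$ and compactly supported. Subtracting \eqref{e:curved} from \eqref{e:flat}, we get
\[
\int|y''|^2f''(|y|^2)\,d\mu(y)=0.
\]
The integrand is nonnegative, and it is positive on the open set $B(0,1)\setminus P$. Hence this set has $\mu$-measure zero and does not meet $\Sigma$.
\end{proof}

\end{document}
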